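# Surjective cellular automata need not be surjective on periodic configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-dimensional cellular automaton that is bijective on finite configurations, and hence surjective, but in which a constant configuration has no periodic preimage. This refutes two of the three implications left open in the Durand–Kari diagram of injectivity and surjectivity properties. Counterexamples exist over every alphabet with at least two letters and in every dimension $d\ge2$. We also show that the existence of a periodic preimage of a constant configuration is undecidable for automata that are bijective on finite configurations. A partial result on the third implication adapts Salo's periodization method.

## 1. Introduction

Let $A$ be a finite set. A *cellular automaton* (CA) is a map $G:A^{\mathbb Z^d}\to A^{\mathbb Z^d}$ given by a translation-invariant local rule. A configuration is *periodic* if it is invariant under $n\mathbb Z^d$ for some $n\ge1$. Fix a *quiescent* letter $0$, meaning that $G$ fixes the all-$0$ configuration $\mathbf 0$. A configuration is *finite* if only finitely many of its cells are nonzero. Write $G_P$ and $G_F$ for the self-maps that $G$ induces on periodic and on finite configurations.

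### The problem and previous results

In every dimension,

$$G\text{ injective}\Rightarrow G_P\text{ injective}\Rightarrow G_P\text{ surjective}\Rightarrow G\text{ surjective},$$

$$G\text{ injective}\Rightarrow G_F\text{ surjective}\Rightarrow G\text{ surjective}\Leftrightarrow G_F\text{ injective}.$$

The last equivalence is the Garden of Eden theorem of Moore and Myhill. See [3, 7] for all of these facts.

In dimension one, surjectivity of $G$ implies surjectivity of $G_P$ (Hedlund [4]), and injectivity of $G_P$ implies that $G$ has an inverse CA (see [7]). Kari's snake construction [6] shows that the latter fails in dimension two. For $d\ge2$, three implications remained undecided in the diagram studied by Durand [3] and Kari [7]:

1. Does surjectivity of $G$ imply surjectivity of $G_P$?
2. Does surjectivity of $G_F$ imply surjectivity of $G_P$?
3. Does injectivity of $G_P$ imply surjectivity of $G_F$?

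They are posed in Kari's 2005 survey [7] and are still marked as open in his 2026 course [8]. Question 1 has a positive answer for special classes. For example, for group CA it follows from the density of periodic points in group shifts (Kitchens and Schmidt [9]; see also [1]). To my knowledge, no counterexample was known in any dimension.

### New results

We answer Questions 1 and 2 negatively. For $p\in\mathbb Z^2\setminus\{0\}$, let $X(p)$ be the set of configurations invariant under translation by $p$.

**Theorem 1.** There is a two-dimensional CA $G$ with a quiescent letter such that:

- $G_F$ is bijective, and so $G$ is surjective;
- some constant configuration has no preimage in $X(p)$ for any $p\neq0$.

In particular, $G_P$ is not surjective, and neither is any of the restrictions $G:X(p)\to X(p)$.

**Theorem 2.** For every $d\ge2$ and every finite alphabet $A$ with $|A|\ge2$, there is a CA $G$ on $A^{\mathbb Z^d}$ such that $G_F$ is bijective and $G_P$ is not surjective.

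**Theorem 3.** From a Turing machine $M$ one can compute a two-dimensional CA $G$ with $G_F$ bijective, and a constant configuration $y$, such that $y$ has a periodic preimage if and only if $M$ halts on the blank tape.

We do not settle Question 3. Section 8 gives a necessary condition for a counterexample to it.

### Method

Salo [11] proved that asymptotically nilpotent CA on $A^{\mathbb Z^d}$ are nilpotent by *periodization*, a method developed further in [12]. It has two parts. Imposing one period turns a planar system into a one-dimensional system. Imposing periods in two independent directions confines a pattern to the intersection of two strips, which is bounded.

We use both parts in Section 8, and our argument excluding periodic preimages resembles them. In our construction a preimage tries to follow an aperiodic tiling rule, and it starts a fresh quadrant of the tiling wherever the rule fails.

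- In a periodic preimage, the horizontal and vertical copies of a failure would confine it to a bounded rectangle. That rectangle is correctly tiled, so there are no failures.
- The boundaries of the quadrants then form a one-dimensional system on cyclic words. We design this system to have no periodic orbit.

Other ingredients also have precedents. The unchanged control layer in Section 2 follows Kari [6]. The tiling in Section 3 is a variant of Robinson's [10], made deterministic by diagonal signals as in Kari [5]. Seeds that overwrite a cone appear, for example, in [2]. Theorems 1–3 are proved without quoting results from these papers.

Throughout, $e_1=(1,0)$ points east and $e_2=(0,1)$ points north. The cell $(a,b)$ lies in column $a$ and row $b$.

## 2. Periodization and triangular systems

The following observation is standard.

**Lemma 4.** Let $G$ be a two-dimensional CA and $y$ a periodic configuration. If $y$ has a preimage in some $X(p)$, then it has a periodic preimage.

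*Proof.* Replace $p$ by a multiple that is a period of $y$, and choose a period $p'$ of $y$ not parallel to $p$. A fundamental domain of $\mathbb Zp+\mathbb Zp'$ identifies $X(p)$ with a one-dimensional full shift, whose shift map is translation by $p'$. Then $G$ becomes a one-dimensional CA and $y$ becomes a constant sequence. The preimages of $y$ form a nonempty one-dimensional shift of finite type, which contains a periodic point. ∎

Let $B=B_1\times\dots\times B_m$ be a product of nonempty finite sets. A CA $f$ on $B^{\mathbb Z^2}$ is a *triangular system* if there is a total order $\prec$ on $\mathbb Z^2\times\{1,\dots,m\}$ such that $f(z)_j(v)$ depends only on values $z_i(v')$ with $(v',i)\prec(v,j)$. The order need not be well-founded. A *solution* is a configuration $z$ with $f(z)=z$.

Identify each $B_j$ with a cyclic group, and define a CA over the alphabet $\{0,1\}\times B$ by

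$$G_f(s,z)(v)=\big(s(v),\ z(v)-s(v)f(z)(v)\big).$$

The letter $(0,0)$ is quiescent.

**Lemma 5.** Let $f$ be triangular. Every finite configuration has exactly one $G_f$-preimage, and that preimage is finite. The map $G_f$ is surjective. The preimages of the constant configuration $(1,0)$ are exactly the pairs $(1,z)$ in which $z$ is a solution of $f$.

*Proof.* Let $(s,y)$ be finite, and put $K=\{v:s(v)=1\}$. Its preimages are the pairs $(s,z)$ such that $z=y$ outside $K$ and

$$z_j(v)=y_j(v)+f(z)_j(v)\qquad(v\in K,\ 1\le j\le m).$$

There are finitely many unknowns. Taken in increasing order, each is determined by the earlier unknowns and the known values outside $K$. So there is exactly one preimage, and it is finite.

The image of $G_f$ is compact and contains the dense set of finite configurations, so $G_f$ is surjective. The last assertion is immediate from the definition. ∎

To prove Theorem 1, it now suffices to construct a triangular system with no periodic solution.

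## 3. An aperiodic background

A *background* is a finite set $Q$, an extra symbol $*$, and a partial map $\delta:(Q\cup\{*\})^2\to Q$ with the following two properties.

**(Q1)** With boundary values $q^*(a,0)=q^*(0,b)=*$, the recursion

$$q^*(a,b)=\delta\big(q^*(a-1,b),\,q^*(a,b-1)\big)$$

is defined for all $a,b\ge1$.

**(Q2)** No periodic $q\in Q^{\mathbb Z^2}$ satisfies $q(v)=\delta(q(v-e_1),q(v-e_2))$ for all $v$.

**Proposition 6.** A background exists.

### Construction

We describe how a cell computes its state from its west and south neighbours. The state records all the data that the cell passes on.

*Counters.* Each row and each column carries a counter in $\mathbb Z/4$. A cell reads the row counter $r$ from the west and the column counter $c$ from the south. A neighbour $*$ supplies the value $0$.

*Pointers.* Each diagonal $a-b=\text{const}$ carries a pointer in $\{\mathsf{row},\mathsf{col}\}$ towards the northeast. To pass it on, every cell stores a copy of the outgoing pointer of its west neighbour, or $\mathsf{col}$ if that neighbour is $*$. A cell's incoming pointer is the copy stored by its south neighbour, or $\mathsf{row}$ if that neighbour is $*$.

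*Ticks.* A row or column *ticks* at a cell if its counter is increased by $1$ there. Otherwise its counter is passed on unchanged. The *value* of a tick is the new counter value. Ticks are decided as follows.

- If $r$ and $c$ are both even, then both lines tick and the pointer is unchanged. We call this a *tie*.
- Otherwise only the line named by the pointer ticks, and the pointer is switched.

A line is *marked* at a cell if the perpendicular line ticks there with value $2$.

*Parities.* A cell stores $(\kappa_1,\kappa_2)\in(\mathbb Z/2)^2$. Here $\kappa_1$ is one more than the west neighbour's $\kappa_1$, and $\kappa_2$ is one more than the south neighbour's $\kappa_2$. A neighbour $*$ supplies $0$.

The map $\delta$ is undefined exactly when one of the following tests fails.

- **(T0)** The bit $\kappa_1$ agrees with that of the south neighbour, unless that neighbour is $*$. Likewise $\kappa_2$ agrees with that of the west neighbour. If $\kappa_1=1$ the column ticks, and if $\kappa_2=1$ the row ticks.
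- **(T1)** A tick that is not part of a tie has even value.
- **(T2)** At consecutive ties in a column, the row ticks have the same value. At consecutive ties in a row, the column ticks have the same value.
- **(T3)** Between two cells at which a line is marked, that line ticks.

For (T2), each line remembers the value of the perpendicular tick at its latest tie. For (T3), it remembers whether it has been marked since its latest tick. A neighbour $*$ supplies the memories "no tie yet" and "not marked". Thus $Q$ is finite.

By (T1), a tick belongs to a tie if and only if its value is odd.

### Proof of (Q1)

Let $\nu$ be the $2$-adic valuation. Run the rule on the quadrant, ignoring the tests for the moment. We claim that at $(a,b)$

$$\text{the row ticks}\iff\nu(a)\ge\nu(b),\qquad\text{the column ticks}\iff\nu(b)\ge\nu(a).\tag{1}$$

Use induction on $a+b$. The incoming counters are

$$r=\left\lfloor\frac{a-1}{2^{\nu(b)}}\right\rfloor,\qquad c=\left\lfloor\frac{b-1}{2^{\nu(a)}}\right\rfloor\pmod 4.$$

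If $\nu(a)=\nu(b)$, both are even and there is a tie. If $\nu(a)>\nu(b)$ then $r$ is odd, and if $\nu(a)<\nu(b)$ then $c$ is odd. In these last two cases we must check the pointer.

Suppose $h=a-b>0$. Along this diagonal the two valuations differ exactly when $b=j2^{\nu(h)}$ for some $j\ge1$. For odd $j$ we have $\nu(a)>\nu(b)$, and for even $j$ we have $\nu(a)<\nu(b)$. The pointer starts as $\mathsf{row}$ and switches at each such cell, so it names the line required by (1). The case $h<0$ is symmetric, with initial pointer $\mathsf{col}$. For $h=0$ there are only ties. This proves (1) and also (T1).

Test (T0) holds because $(\kappa_1,\kappa_2)=(a,b)\bmod2$.

A row tick at $(a,b)$ has value $a/2^{\nu(b)}\bmod4$. At a tie this depends only on $a$, which gives (T2) for columns. Column $a$ is marked exactly at the rows $b$ with $\nu(b)=\nu(a)-1$. Between two such rows lies a multiple of $2^{\nu(a)}$, where the column ticks. This gives (T3) for columns. Rows are symmetric. ∎

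### Proof of (Q2)

Let $q\in Q^{\mathbb Z^2}$ obey $\delta$ everywhere. We construct sets of columns $\mathbb Z=I_0\supset I_1\supset\cdots$ and of rows $\mathbb Z=J_0\supset J_1\supset\cdots$, with $I_k$ and $J_k$ residue classes modulo $2^k$, such that:

- **(a$_k$)** A row in $J_k$ ticks only at columns in $I_k$. A column in $I_k$ ticks only at rows in $J_k$.
- **(b$_k$)** A row in $J_k\setminus J_{k+1}$ ticks at every column in $I_k$. A column in $I_k\setminus I_{k+1}$ ticks at every row in $J_k$.

By (T0), we may take for $I_1$ the columns with $\kappa_1=0$ and for $J_1$ the rows with $\kappa_2=0$. Then (a$_0$) and (b$_0$) hold.

Assume (a$_k$) and (b$_k$), and put $I'=I_k\setminus I_{k+1}$ and $J'=J_k\setminus J_{k+1}$. A row in $J'$ ticks exactly at $I_k$. Its ticks at $I'$ are ties, so they have odd values. Since $I'$ and $I_{k+1}$ alternate, its ticks at $I_{k+1}$ have even values and are not ties. Hence the columns in $I_{k+1}$ do not tick at $J'$. Together with (a$_k$) and the symmetric argument, this gives (a$_{k+1}$).

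By (T2), all rows in $J'$ have the same tick value at a fixed column of $I'$. They tick at the same columns, so they have a common value at each column of $I_k$. Let $I_{k+2}$ be the set of columns at which this value is $0$. It is a residue class modulo $2^{k+2}$ contained in $I_{k+1}$.

A column in $I_{k+1}\setminus I_{k+2}$ is marked at every row of $J'$. Each row of $J_{k+1}$ is the only row of $J_{k+1}$ between two consecutive rows of $J'$. By (T3) and (a$_{k+1}$), the column therefore ticks at every row of $J_{k+1}$. Defining $J_{k+2}$ symmetrically gives (b$_{k+1}$).

Thus, for every $k$, some row ticks exactly on a residue class modulo $2^k$. A horizontal period of $q$ would be divisible by every $2^k$, so $q$ is not periodic. ∎

## 4. The ray system

Fix any background $(Q,\delta)$. We define a triangular system with three components: a main component $\mu$ and two scanning components, $(\ell,\pi)$ and $\rho$.

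### Rays

The main component takes values in the disjoint union $Q\sqcup\{H,V,HV\}$. A cell $v$ with $\mu(v)\notin Q$ is a *ray cell*, and it *emits* the letters of the word $\mu(v)$. An emitted $H$ is *received* by the east neighbour, and an emitted $V$ by the north neighbour. We call these letters *rays*.

Let $\varepsilon$ be the empty word, and define:

- $\operatorname{out}(v)\in\{\varepsilon,H,V,HV\}$, the rays emitted by $v$, with $H$ written first;
- $\operatorname{in}(v)\in\{\varepsilon,H,V,VH\}$, the rays received by $v$, with $V$ written first;
- $\bar\mu(v)=*$ if $v$ is a ray cell, and $\bar\mu(v)=\mu(v)$ otherwise.

Let $D_t=\{(t-i,i):i\in\mathbb Z\}$. We call $i$ the *position* of a cell of $D_t$, and we order $D_t$ from left to right by position. The next cell to the right of $v$ is $v+u$, where $u=e_2-e_1$.

From $D_t$ to $D_{t+1}$, a ray $H$ keeps its position and a ray $V$ moves one position to the right. Our ordering conventions therefore give, as concatenations from left to right,

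$$W_t:=\prod_{v\in D_t}\operatorname{in}(v),\qquad W_{t+1}=\prod_{v\in D_t}\operatorname{out}(v).\tag{2}$$

### Scanning equations

The variables $\ell(v),\rho(v)\in\{H,V\}$ and $\pi(v)\in\mathbb Z/2$ satisfy

$$\begin{aligned}
\ell(v)&=\text{the last letter of the word }\ell(v-u)\operatorname{in}(v-u),\\
\pi(v)&=\pi(v-u)+|\operatorname{in}(v-u)|,\\
\rho(v)&=\text{the first letter of the word }\operatorname{in}(v+u)\,\rho(v+u).
\end{aligned}$$

If $W_t$ is infinite in both directions and $v\in D_t$, then $\ell(v)$ and $\rho(v)$ are the letters of $W_t$ immediately before and after $\operatorname{in}(v)$.

### Main equation

1. Suppose $\operatorname{in}(v)=\varepsilon$. Then $\mu(v)=\delta(\bar\mu(v-e_1),\bar\mu(v-e_2))$ if this is defined. Otherwise $\mu(v)=HV$, and we call $v$ a *fault*.
2. Suppose $\operatorname{in}(v)=Y\in\{H,V\}$. If $\ell(v)=\rho(v)=Y$ and $\pi(v)=0$, then $\mu(v)=HV$, and we say that the ray *splits*. Otherwise $\mu(v)=Y$.
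3. Suppose $\operatorname{in}(v)=VH$, which we call a *collision*. Then $\mu(v)=V$ if $\rho(v)=H$, and $\mu(v)=H$ otherwise.

The right-hand sides of all these equations are local and everywhere defined, so they define a CA $f$.

This CA is triangular. Order the variables first by the index $t$ of their diagonal. Within $D_t$, list the variables $(\ell,\pi)$ from left to right, then the variables $\rho$ from right to left, and then the variables $\mu$ in any order. For $v\in D_t$, the word $\operatorname{in}(v)$ depends only on $\mu$ on $D_{t-1}$. Hence every equation uses only earlier variables.

## 5. The ray system has no periodic solution

Every solution has two properties, both immediate from the main equation.

- **(R1)** A cell that receives a ray is a ray cell.
- **(R2)** A cell that emits exactly one ray receives a ray of that type.

### Two periods exclude faults

**Lemma 7.** In a solution, let $v$ be a cell that receives no ray. Suppose there is a ray cell strictly west of $v$ in its row, and one strictly south of $v$ in its column. Let $\alpha$ and $\beta$ be the distances to the nearest such cells. Then $\mu(v)=q^*(\alpha,\beta)$.

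*Proof.* Use induction on $\alpha+\beta$. Put $v'=v-e_1$. We show that $\bar\mu(v')=q^*(\alpha-1,\beta)$.

If $\alpha=1$, both sides are $*$. Otherwise $v'$ is not a ray cell, so by (R1) it receives no ray. Its westward distance to a ray cell is $\alpha-1$. It remains to determine its southward distance.

None of the cells $v-je_2$ with $0\le j<\beta$ receives a ray. So the ray cell $v-\beta e_2$ does not emit $V$. It therefore emits only $H$, and by (R2) it receives $H$. Thus $v'-\beta e_2$ is a ray cell, and the southward distance $\beta'$ from $v'$ to a ray cell is at most $\beta$.

For the same reason, $v'-\beta'e_2$ does not emit $V$, so it emits $H$. Hence $v-\beta'e_2$ receives a ray, which forces $\beta'\ge\beta$. So $\beta'=\beta$, and the induction hypothesis gives $\bar\mu(v')=q^*(\alpha-1,\beta)$.

Symmetrically, $\bar\mu(v-e_2)=q^*(\alpha,\beta-1)$. Rule 1 and (Q1) finish the proof. ∎

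**Corollary 8.** A periodic solution has no faults.

*Proof.* Suppose the solution is invariant under $n\mathbb Z^2$ and $v$ is a fault. Then $v-ne_1$ and $v-ne_2$ are faults, and hence ray cells. Since $v$ receives no ray, Lemma 7 gives $\mu(v)\in Q$, a contradiction. ∎

### The one-dimensional system

For a cyclic word $w$ over $\{H,V\}$, put

$$\Phi(w)=\#\{i\in\mathbb Z/|w|:\ w_iw_{i+1}\ne VH\}.$$

**Lemma 9.** Delete one letter from a cyclic word of length at least three. If the letter differs from both of its neighbours, then $\Phi$ is unchanged. Otherwise $\Phi$ decreases by one.

*Proof.* In the first case, one pair $HV$ and one pair $VH$ are replaced by one pair of equal letters. In the second case, the net effect is to remove one pair of equal letters. ∎

**Proposition 10.** For every background, the ray system has no periodic solution.

*Proof.* Suppose a periodic solution exists. It has a ray cell, since otherwise $\mu$ would contradict (Q2). By (R1), a ray cell on $D_t$ produces a ray cell on $D_{t+1}$. By periodicity, every $W_t$ is therefore a bi-infinite periodic word.

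Choose $n$ such that the solution is invariant under $n\mathbb Z^2$. Let $w_t$ be the cyclic word received by $n$ consecutive cells of $D_t$. After replacing $n$ by $3n$, we may assume $|w_t|\ge3$ for all $t$. We have $w_{t+n}=w_t$.

**Step 1: $\Phi(w_t)$ is constant.** By (2) and Corollary 8, the word $w_{t+1}$ is obtained from $w_t$ by performing the splits and then the collisions.

A splitting $H$ inserts $V$ between itself and the following $H$. A splitting $V$ inserts $H$ between the preceding $V$ and itself. Different splits use different gaps of $w_t$. Each insertion is the inverse of a deletion of the first kind in Lemma 9, so it preserves $\Phi$.

Each collision deletes one letter, which does not increase $\Phi$. Thus $\Phi(w_t)$ is nonincreasing in $t$. It is also periodic in $t$, so it is constant.

**Step 2: no $W_t$ contains $VHH$ or $VVH$.** Consider an occurrence of either word. No split inserts a letter inside it, for the following reasons.

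- A gap $VH$ is never used by a split.
- A gap $HH$ is used only when its left letter splits. In $VHH$ that letter is preceded by $V$, so it does not split.
- A gap $VV$ is used only when its right letter splits. In $VVH$ that letter is followed by $H$, so it does not split.

Call the two letters $VH$ in the occurrence its *pair*. They can collide only with each other. The third letter is an $H$ preceded by $H$, or a $V$ followed by $V$, so it takes part in no collision on $D_t$.

If the pair does not collide on $D_t$, then the same three rays form the same word in $W_{t+1}$, and the distance between the positions of the pair decreases by one. By increasing $t$, we may therefore assume that the pair collides on $D_t$.

If the pair is followed by $H$, then it lies in an occurrence of $VHH$, and rule 3 deletes its $H$. Otherwise our occurrence is $VVH$, and rule 3 deletes the pair's $V$. In both cases the deleted letter still has an equal neighbour after all the insertions. Perform this deletion before the others. Lemma 9 gives $\Phi(w_{t+1})<\Phi(w_t)$, contradicting Step 1.

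**Step 3: every $W_t$ alternates between $H$ and $V$.** A nonconstant periodic word with two equal adjacent letters contains $VHH$ or $VVH$. So, by Step 2, each $W_t$ is constant or alternating.

Suppose $W_t$ is constant. The bit $\pi$ alternates from one ray to the next, so exactly every second ray splits. Then $W_{t+1}$ is

$$\cdots HVH\,HVH\cdots\qquad\text{or}\qquad\cdots HVV\,HVV\cdots.$$

The first word contains $VHH$ and the second contains $VVH$, contradicting Step 2.

**Step 4: contradiction.** By Step 3, no ray ever splits. Hence $|w_t|$ is nonincreasing and periodic, so it is constant and there are no collisions. But $W_0$ contains a pair $VH$, and the distance between these two rays decreases by one at every step until they collide. ∎

**Proof of Theorem 1.** Let $f$ be the ray system over the background of Proposition 6, and let $G=G_f$. By Lemma 5, $G_F$ is bijective and $G$ is surjective. By Lemma 5 and Proposition 10, the constant configuration $(1,0)$ has no periodic preimage. By Lemma 4, it has no preimage in any $X(p)$. ∎

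## 6. All alphabets and all dimensions

**Proof of Theorem 2.** We use a standard marker encoding. Assume $0,1\in A$, and first let $d=2$.

Enlarge each component alphabet $B_j$ of the ray system until its size is a power of $|A|$. Extend $f$ by first retracting each component onto its original alphabet. The new system is triangular and has the same solutions. Identify the set $B$ with $A^k$ for a suitable $k$.

For $\zeta=\zeta_1\cdots\zeta_k\in B$, the *block with content $\zeta$* is the horizontal word

$$110\,\zeta_1\,0\,\zeta_2\,0\cdots\zeta_k\,0$$

of length $L=2k+3$. A block contains $11$ only at its start and ends in $0$, so two distinct occurrences of blocks cannot overlap.

Changing the contents of the blocks in a configuration destroys no block. It also creates none: a new block would be disjoint from all the old ones, so it would consist of unchanged cells.

Given $x\in A^{\mathbb Z^2}$, put $(s(v),z(v))=(1,\zeta)$ if a block with content $\zeta$ starts at $v$, and $(s(v),z(v))=(0,0)$ otherwise. Identify each coset of $L\mathbb Z\times\mathbb Z$ with $\mathbb Z^2$ by rescaling, and apply $G_f$ to $(s,z)$ separately on each coset. Write the resulting contents back into the blocks, and leave all other cells unchanged. This defines a CA $G$ on $A^{\mathbb Z^2}$ with quiescent letter $0$.

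The map $G$ preserves the locations of blocks, while $G_f$ preserves $s$ and changes $z$ only where $s=1$. Consequently, the $G$-preimages of $y$ correspond bijectively to the choices of a $G_f$-preimage of the data of $y$ on each coset.

A finite $y$ has finitely many blocks. By Lemma 5 it has exactly one preimage, and that preimage is finite. So $G_F$ is bijective.

Now let $y$ have a block starting at every point of $L\mathbb Z\times\mathbb Z$, each with content the zero element of $B$. This $y$ is periodic. A periodic preimage would give a periodic solution of $f$, which is impossible.

For $d>2$, apply $G$ independently in every plane parallel to the first two axes. This CA is bijective on finite configurations. The configuration equal to $y$ in each such plane is periodic and has no periodic preimage. ∎

## 7. Undecidability

**Proof of Theorem 3.** Add to the background a layer that simulates $M$ on the blank tape, with the head starting at square $0$. Cell $(a,b)$ of the quadrant holds tape square $a-b$ at time $b-1$, including the head state if the head is there. A halted machine stays unchanged.

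This layer is given by an everywhere defined rule of the west and south neighbours. A cell whose two neighbours are both $*$ holds the initial head. Any other cell with south neighbour $*$ holds a blank. Each cell also stores the contents of the two cells to its west, using blanks beyond a $*$. So a south neighbour other than $*$ supplies the three tape squares needed for an update.

Add a flag *halted*, which is set if the cell holds the head in the halting state, or if the flag is set in its west or south neighbour.

The enlarged rule is still a background. If $M$ does not halt, then no $q^*(a,b)$ is halted. If $M$ halts, then $q^*(a,a)$ is halted for all large $a$.

Form the ray system over this background, with one exception to rule 3:

> If $\operatorname{in}(v)=VH$ and $\mu(v-e_1-e_2)$ is a halted background state, then $\mu(v)=HV$. We call $v$ a *crossing*.

The resulting system $f$ is triangular and computable from $M$. Properties (R1) and (R2) still hold, and hence so does Lemma 7. By Lemma 5, it suffices to show that $f$ has a periodic solution if and only if $M$ halts.

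Suppose there is a periodic solution. It contains a crossing $v$, since otherwise it would solve the unmodified system, contrary to Proposition 10. The cell $v'=v-e_1-e_2$ is not a ray cell. Its row contains the ray cell $v-e_2$, and its column contains the ray cell $v-e_1$. By periodicity there are ray cells both west and south of $v'$. Lemma 7 shows that the halted state $\mu(v')$ occurs in $q^*$, so $M$ halts.

Conversely, suppose $M$ halts. Choose $n\ge2$ with $q^*(n-1,n-1)$ halted. For $0\le a,b<n$, put

$$\mu(a,b)=\begin{cases}HV&a=b=0,\\ H&b=0<a,\\ V&a=0<b,\\ q^*(a,b)&a,b>0,\end{cases}$$

and extend $\mu$ periodically. Each $W_t$ has one $H$ and one $V$ per period, so it alternates. Let $\ell(v)$ and $\rho(v)$ be the letters before and after $\operatorname{in}(v)$, and let $\pi(v)=0$ exactly when $\ell(v)=H$. The scanning equations hold. There are no faults or splits, and every collision is a crossing. So this is a periodic solution. ∎

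In particular, no computable function of the local rule bounds the least period of a periodic preimage of a constant configuration, when one exists. This is so even among CA that are bijective on finite configurations.

## 8. The remaining implication

Question 3 remains open. Salo's strip-intersection argument shows what a planar counterexample must contain.

**Proposition 11.** Let $G$ be a two-dimensional CA with quiescent letter $0$. Suppose $G_P$ is injective and $G_F$ is not surjective. Then some $x\ne\mathbf0$ with $G(x)=\mathbf0$ vanishes on a half-plane with horizontal or vertical boundary.

*Proof.* Suppose $G_P$ is injective and there is no such $x$. We show that $G_F$ is surjective.

There is a constant $k$ with the following property: if $x$ is supported in finitely many columns and $G(x)$ is supported in the columns $[-m,m]$, then $x$ is supported in the columns $[-m-k,m+k]$. Otherwise, take a counterexample for each $k$, and translate a nonzero cell of its offending outermost column to the origin. A subsequential limit is nonzero, vanishes on a half-plane and maps to $\mathbf0$, contrary to assumption. Enlarge $k$ so that the same property holds for rows.

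Let $y$ be supported in $[-m,m]^2$, let $R$ be the radius of $G$, and take $n>2(m+k+R)$. The restriction of $G$ to $X(ne_2)$ is a one-dimensional CA that is injective on periodic points. It therefore has an inverse CA [7], which fixes $\mathbf0$. So the configuration obtained by repeating $y$ with period $ne_2$ has a preimage in $X(ne_2)$ supported in finitely many columns, and hence in the columns $[-m-k,m+k]$.

Repeat this preimage with period $ne_1$. No neighbourhood of radius $R$ meets two copies. We obtain a periodic preimage of the $n\mathbb Z^2$-periodization of $y$, supported in the columns $[-m-k,m+k]+n\mathbb Z$. Exchanging the axes gives a periodic preimage supported in the corresponding rows.

The two preimages are equal because $G_P$ is injective. Their support therefore lies in $[-m-k,m+k]^2+n\mathbb Z^2$. By the choice of $n$, the contents of the central square form a finite preimage of $y$. ∎

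## References

1. P. Béaur and J. Kari, *Effective projections on group shifts to decide properties of group cellular automata*, arXiv:2301.11133.
2. L. Boyer, M. Delacourt and M. Sablik, *Construction of μ-limit sets*, Proceedings of JAC 2010.
3. B. Durand, *Global properties of cellular automata*, in E. Goles and S. Martínez (eds.), Cellular Automata and Complex Systems, Kluwer, 1999.
4. G. A. Hedlund, *Endomorphisms and automorphisms of the shift dynamical system*, Math. Systems Theory 3 (1969), 320–375.
5. J. Kari, *The nilpotency problem of one-dimensional cellular automata*, SIAM J. Comput. 21 (1992), 571–586.
6. J. Kari, *Reversibility and surjectivity problems of cellular automata*, J. Comput. System Sci. 48 (1994), 149–182.
7. J. Kari, *Theory of cellular automata: a survey*, Theoret. Comput. Sci. 334 (2005), 3–33.
8. J. Kari, *Cellular Automata*, course notes and slides (Lecture 8), University of Turku, Spring 2026.
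9. B. Kitchens and K. Schmidt, *Automorphisms of compact groups*, Ergodic Theory Dynam. Systems 9 (1989), 691–735.
10. R. M. Robinson, *Undecidability and nonperiodicity for tilings of the plane*, Invent. Math. 12 (1971), 177–209.
11. V. Salo, *On nilpotency and asymptotic nilpotency of cellular automata*, Proceedings of AUTOMATA & JAC 2012, EPTCS 90 (2012).
12. V. Salo and I. Törmä, *Nilpotent endomorphisms of expansive group actions*, arXiv:1804.07630.
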